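\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{rmk}[thm]{Remark}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lev}{lev}

\title{Uniform and optimal level bounds for $2$-adic Galois images of hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

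\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of $y^2=f(x)(x-\lambda)$ over a number field $K$, where $f$ is irreducible of degree $d$ and discriminant $\Delta$. Yelton showed that if a prime $\p\nmid 2\Delta$ divides $f(\lambda)$ exactly $m\geq1$ times, then the $2$-adic Galois image of $J$ has level at most $2^{2v_2(m)+2}$. We prove a bound which involves neither $m$ nor the height of $J$: the level is at most $(\N\p\,\N\q)^{C(K,d)}$, where $\q$ is any odd prime of good reduction. If $J[2]$ has no nonzero isotropic submodule, it is at most $\N\p^{150d^3}$. For even $d\geq8$ and Galois group $S_d$ or $A_d$, we lower Yelton's exponent to $\max\{3,v_2(m)+1\}$, which is optimal when $4\mid m$. We also show that for $d\geq 4$ his bound is the best one depending only on $d$ and $m$.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Throughout, $K$ is a number field, $f\in\OK[x]$ is monic and irreducible of degree $d\geq3$ and discriminant $\Delta$, and $\lambda\in\OK$. The Jacobian $J$ of the curve $y^2=f(x)(x-\lambda)$ has dimension $g=\lfloor d/2\rfloor$. Its $2$-adic Tate module $T$ carries the Weil pairing $\langle\cdot,\cdot\rangle$, and the absolute Galois group of $K$ acts on $T$ through a closed subgroup $G_2\subseteq\GSp(T)$. Let $\Gamma(2^n)$ be the kernel of reduction modulo $2^n$ on $\Sp(T)$. The \emph{level} $\lev(G)$ of a subgroup $G\subseteq\GSp(T)$ is the least $2^n$ with $\Gamma(2^n)\subseteq G$. We consider primes $\p$ of $K$ such that
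\begin{equation}\tag{$*$}
\p\nmid2\Delta\qquad\text{and}\qquad m:=v_\p(f(\lambda))\geq1.
\end{equation}

Yelton \cite[Theorem 1.1]{Y} proved that $(*)$ implies
\begin{equation}\label{eq Y}
\lev(G_2)\leq2^{2v_2(m)+2},
\end{equation}
with the better bound $2^{v_2(m)+1}$ when $d=3$. Even for fixed $f$ and $\p$, these bounds are unbounded as $\lambda$ runs through its residue class. Earlier, Zarhin \cite{Z} had proved openness for large $d$ when $\Gal(f)\supseteq A_d$, and Hall \cite{H} had treated large primes $\ell$ for abelian varieties with trivial endomorphism ring and a prime of toric rank one. Effective results such as \cite{BL} involve the Faltings height. Uniform bounds are known for elliptic curves (Arai \cite{A}) and along one-parameter families (Cadoret and Tamagawa \cite{CT}). For odd $d\geq5$, Yelton \cite{Y2} also showed that a closed subgroup of $\Sp(T)$ which reduces onto $S_d$ contains $\Gamma(8)$.

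Our main result removes the dependence on $m$. It is uniform in both $f$ and $\lambda$, and its first part assumes nothing about $\Gal(f)$.

\begin{thm}\label{thm main1}
Suppose that $\p$ satisfies $(*)$.

a) There is an effectively computable constant $C$, depending only on $K$ and $d$, such that for every prime $\q\nmid2$ of good reduction for $J$ we have
$$\lev(G_2)\leq(\N\p\,\N\q)^{C}.$$

b) If $J[2]$ has no nonzero totally isotropic Galois submodule, then
$$\lev(G_2)\leq\N\p^{150d^3}.$$
This condition holds for every $f$ if $d$ is a prime modulo which $-1$ is a power of $2$, for instance if $d=5,11,13,17$ or $19$.
\end{thm}

For a typical polynomial of even degree we can say more. The exponent in \eqref{eq Y} can be halved, and over fields such as $\qq$ the prime $\p$ is not needed at all.

\begin{thm}\label{thm main2}
Suppose that $d\geq8$ is even and that $\Gal(f)$ is $S_d$ or $A_d$.

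a) If $\p$ satisfies $(*)$, then $\lev(G_2)\leq2^{\max\{3,\,v_2(m)+1\}}$.

b) Suppose that $K$ has a real embedding. Whether or not a prime satisfying $(*)$ exists, we have $\lev(G_2)\leq\N\q^{C}$ for every prime $\q\nmid2$ of good reduction, where $C$ is effectively computable from $K$ and $d$.
\end{thm}

The next result shows that Theorem \ref{thm main2}(a) is optimal whenever $4\mid m$. It also shows that any improvement of \eqref{eq Y} must use data other than $d$ and $m$.

\begin{thm}\label{thm sharp}
Let $d\geq4$ and $m\geq1$.

a) There exist $K,f,\lambda,\p$ with these values of $d$ and $m$ such that $\Gal(f)$ is cyclic and $\lev(G_2)=2^{2v_2(m)+2}$.

b) If $d$ is even and $H\subseteq S_d$ is transitive, there exist $K,f,\lambda,\p$ with these values of $d$ and $m$ such that $\Gal(f)=H$ and $\lev(G_2)=2^{v_2(m)+1}$.
\end{thm}

\begin{cor}
Fix $K$, $d$ and two primes $\p,\q$. The index $[\GSp(T):G_2]$ is effectively bounded as $(f,\lambda)$ ranges over all pairs satisfying $(*)$ and $\q\nmid2\Delta f(\lambda)$.
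\end{cor}

\begin{proof}
The index is at most $[K:\qq]\lev(G_2)^{4g^2}$, so this follows from Theorem \ref{thm main1}(a).
\end{proof}

\begin{rmk}
The prime $\q$ puts no condition on $J$. If $\omega$ primes of $K$ divide $2\Delta f(\lambda)$, we can take $\q$ above a rational prime at most $(\omega+1)^2$. Moreover, by the theorems of Jordan and Chebotarev, there is a prime $\q\nmid2\Delta$ modulo which $f$ has no root, and it serves for all $\lambda\in\OK$ at once. Thus for fixed $f$, Theorem \ref{thm main2}(b) gives one bound valid for every $\lambda\in\OK$, without exceptions.
\end{rmk}

\begin{rmk}
One would like a bound depending only on $K$ and $d$. We do not prove this. Already the removal of $\q$ from Theorem \ref{thm main1}(a) would bound the rational $2$-power torsion uniformly in these families, which to our knowledge is open for $d=4$.
\end{rmk}

The proof of \eqref{eq Y} uses inertia at $\p$, whose image tends to the identity as $v_2(m)$ grows. We use a Frobenius element at $\p$ instead. Its eigenvalues have three different archimedean sizes, and the two extreme sizes occur once each. The resulting weight grading has denominators bounded in terms of $\N\p$ and $d$; this is an integral use of the idea behind Serre's Frobenius tori \cite{S2}. It forces $G_2$ to be large unless the Galois orbit of the eigenvector of weight zero is isotropic modulo a high power of $2$. In that case we obtain a determinant character whose weights at $\p$ and $\q$ are incompatible. This last step follows the method of Serre \cite{S1}, Faltings \cite{F}, and Larson and Vaintrob \cite{LV}.

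In \S\ref{S2} we collect the local results. Sections \ref{S3} and \ref{S4} contain the group theory needed for Theorems \ref{thm main1} and \ref{thm main2} respectively. Both theorems are proved in \S\ref{S5}, and Theorem \ref{thm sharp} is proved in \S\ref{S6}.

\section{Hyperelliptic Jacobians over local fields and determinant characters}\label{S2}

A bar denotes reduction modulo $2$, and $x\in T$ is \emph{primitive} if $\bar x\neq0$. We write $\chi$ both for the multiplier on $\GSp(T)$ and for the $2$-adic cyclotomic character. The transvection $v\mapsto v+\langle v,x\rangle x$ is denoted by $t_x$.

The branch points of the curve are the roots $\alpha_1,\dots,\alpha_d$ of $f$, the point $\lambda$, and also $\infty$ if $d$ is even. Recall from \cite[Chapter IIIa]{M} that $\bar T=J[2]$ is the group of even subsets of the branch points modulo complementation, the pairing being the parity of the intersection. This embeds $S_d$ in $\Sp(\bar T)$. The classes $\bar c_i=\{\alpha_i,\lambda\}$ satisfy $\langle\bar c_i,\bar c_j\rangle=1$ for $i\neq j$, and any $2g$ of them form a basis. For even $d$, the dual basis consists of the classes $\{\alpha_i,\infty\}$, and any two distinct ones among these also have pairing $1$.

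\begin{prop}\label{prop local}
Assume $(*)$, put $q=\N\p$, and fix a decomposition group at $\p$. After renumbering the roots, there is a vector $c\in T$ lifting $\bar c_1$ with the following properties.

a) The image of inertia is topologically generated by $t_c^{2m}$.

b) The image $F$ of a Frobenius element satisfies $\chi(F)=q$ and $Fc=\pm qc$. Its characteristic polynomial is $(x\mp q)(x\mp1)P(x)$, where $P\in\zz[x]$ has all its complex roots of absolute value $q^{1/2}$.
\end{prop}

\begin{proof}
The branch points are unramified at $\p$, and exactly two of them, say $\alpha_1$ and $\lambda$, have the same reduction. By \cite[Lemma 6.2, and Proposition 6.3 with its proof]{Y}, the reduction of $J$ is semistable of toric rank one, and the Tate module of the torus is generated by a lift $c$ of $\bar c_1$ satisfying (a). By the orthogonality theorem \cite[2.4]{G}, the quotient $c^\perp/\zz_2c$ is the Tate module of the abelian part of the reduction. Frobenius acts on $c$ by $\pm q$, and hence on $T/c^\perp$ by $\pm1$. Weil's theorem now gives (b).
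\end{proof}

\begin{lemma}\label{lemma root}
Let $\gamma$ be an endomorphism of a free $\zz_2$-module $\Lambda$ of finite rank. Let $W\subseteq\Lambda/2^k\Lambda$ be a $\gamma$-stable free $\zz/2^k\zz$-submodule of rank $r$. Then $\det(\gamma|W)$ is a root modulo $2^k$ of the characteristic polynomial of $\wedge^r\gamma$.
\end{lemma}

\begin{proof}
Being free, $W$ is a direct summand. So $\wedge^rW$ is generated by an eigenvector of order $2^k$ with eigenvalue $\det(\gamma|W)$. Apply the Cayley--Hamilton theorem.
\end{proof}

The proof of the next lemma is a finite-level form of an argument of Tate \cite[\S4.2]{T}.

\begin{lemma}\label{lemma inertia}
Let $L/\qq_\ell$ be a completion of a finite extension of $K$ over which $J$ is semistable. Let $W\subseteq J[2^k]$ be a free $\zz/2^k\zz$-submodule of rank $r$ stable under $\Gal(\bar L/L)$. There is an integer $a$ with $0\leq a\leq r$ such that on inertia
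$$\det W\equiv\chi^a\pmod{2^{\lfloor k/C_0\rfloor}}.$$
Here $C_0$ is effective and depends only on $g$ and, if $\ell=2$, on $[L:\qq_2]$.
\end{lemma}

\begin{proof}
If $\ell$ is odd, each $\sigma$ in inertia is unipotent on $T$. Lemma \ref{lemma root} gives $(\det(\sigma|W)-1)^{4^g}\equiv0\pmod{2^k}$, which suffices.

Let $\ell=2$. The finite parts of the $2$-power torsion of the connected N\'eron model form a $2$-divisible group $\mathcal H$ over $\mathcal O_L$, and inertia acts trivially on $J[2^k]/\mathcal H[2^k](\bar L)$ \cite[\S5]{G}. For $0\leq i\leq k$, let $\mathcal W_i$ be the schematic closure of $W[2^i]\cap\mathcal H[2^k](\bar L)$ in $\mathcal H[2^k]$. Put $\mathcal Q_i=\mathcal W_i/\mathcal W_{i-1}$ for $i\geq1$. Multiplication by $2$ induces maps $\mathcal Q_{i+1}\to\mathcal Q_i$ which are injective on generic fibers.

Attach to $\mathcal Q_i$ the pair consisting of its order and the valuation of its discriminant. If two consecutive orders agree, the coordinate ring of $\mathcal Q_i$ has finite index in that of $\mathcal Q_{i+1}$. Hence the pairs are lexicographically nonincreasing, and consecutive pairs agree only when $\mathcal Q_{i+1}\to\mathcal Q_i$ is an isomorphism. The orders divide $2^r$, and a finite flat commutative group scheme of order $n$ has discriminant dividing $n^n$ \cite[Appendice]{R}. So the number of possible pairs is at most a constant $C_0$ as in the statement. Therefore, for some $s\geq0$ and $t\geq k/C_0$, all the maps $\mathcal Q_{s+t}\to\dots\to\mathcal Q_{s+1}$ are isomorphisms. We may assume $t\geq2$, as otherwise the claim is empty.

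Put $\mathcal X_i=\mathcal W_{s+i}/\mathcal W_s$ and $\mathcal X=\mathcal X_t$. Multiplication by $2^i$ induces an isomorphism $\mathcal X/\mathcal X_i\to\mathcal X_{t-i}$, since it does so on graded pieces. Thus $\mathcal X$ is a truncated Barsotti--Tate group of level $t$. Over a complete noetherian local ring with perfect residue field of characteristic $2$, such a group is the $2^t$-torsion of a $2$-divisible group \cite[Th\'eor\`eme 4.4]{I}. Inertia acts on the determinant of the Tate module of a $2$-divisible group of dimension $a$ by $\chi^a$ \cite[Th\'eor\`eme 4.2.1]{R}. Finally, $\mathcal X(\bar L)$ is a free $\zz/2^t\zz$-submodule of $W[2^{s+t}]/W[2^s]\cong W/2^tW$, and inertia acts trivially on the quotient. Hence $a\leq r$ and $\det W\equiv\chi^a\pmod{2^t}$ on inertia.
\end{proof}

\section{Subgroups containing a Frobenius element}\label{S3}

For $x,y\in V:=T\otimes\qq_2$, define endomorphisms of $V$ by
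$$x^2:v\mapsto\langle v,x\rangle x,\qquad x\cdot y:v\mapsto\langle v,x\rangle y+\langle v,y\rangle x.$$
Thus $t_x=1+x^2$ and $(x+y)^2=x^2+y^2+x\cdot y$. The Lie algebra $\spl(T)$ consists of the endomorphisms $X$ of $T$ for which the form $\langle X\cdot,\cdot\rangle$ is symmetric. If $(y_i)$ is a basis of $T$, then the $y_i^2$ and the $y_i\cdot y_j$ with $i<j$ form a basis of $\spl(T)$. For $X\in\spl(V)$ and $\gamma\in\GSp(V)$, direct computation gives
\begin{equation}\label{eq formulas}
\begin{gathered}
\Ad(\gamma)x^2=\chi(\gamma)^{-1}(\gamma x)^2,\qquad [X,x\cdot y]=Xx\cdot y+x\cdot Xy,\\
[x^2,y^2]=\langle y,x\rangle\,x\cdot y,\qquad [x^2,[x^2,X]]=-2\langle Xx,x\rangle x^2.
\end{gathered}
\end{equation}

Let $G\subseteq\GSp(T)$ be a closed subgroup and put $S=G\cap\Sp(T)$. For $n\geq k\geq1$, every element of $\Gamma(2^n)$ is congruent modulo $2^{n+k}$ to $1+2^nX$ for some $X\in\spl(T)$. We call $\bar X$ its \emph{class}; this identifies $\Gamma(2^n)/\Gamma(2^{n+1})$ with $\spl(\bar T):=\spl(T)/2\spl(T)$. Let $M(n,k)$ be the set of all $X$ which arise in this way from elements of $S$. Its reduction $\g_n\subseteq\spl(\bar T)$ does not depend on $k$.

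\begin{lemma}\label{lemma M}
a) Each $M(n,k)$ is a $\zz_2$-module stable under $\Ad(G)$, and $[M(n,k),M(n',k)]\subseteq M(n+n',k)$.

b) We have $\g_n\subseteq\g_{n+1}$ for $n\geq2$. If $X\in\g_1$ and $X\circ X=0$, then $X\in\g_2$.

c) If $n\geq2$ and $M(n,k)\supseteq2^{k-1}\spl(T)$, then $S\supseteq\Gamma(2^{n+k-1})$.
\end{lemma}

\begin{proof}
For (a), take products, conjugates and commutators in $S$. For (b), take squares. In (c), the hypothesis and (b) give $\g_i=\spl(\bar T)$ for all $i\geq n+k-1$, and $S$ is closed.
\end{proof}

\begin{prop}\label{prop Frobenius}
Suppose that $G$ reduces to a transitive subgroup of $S_d$. Let $q\geq3$ be odd, let $c$ lift $\bar c_1$, and let $F\in G$ satisfy Proposition \ref{prop local}(b). Let $c^*$ be a primitive eigenvector of $F$ for the eigenvalue $\pm1$, and suppose that
$$\epsilon:=\min_{\gamma\in G}v_2\langle\gamma c^*,c^*\rangle$$
is finite. Then $\lev(G)\leq q^{150d^3}2^{32\epsilon}$.
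\end{prop}

\begin{proof}
Let $\mathcal B$ be the $\zz_2$-algebra of endomorphisms of $\spl(V)$ spanned by $\Ad(G)$, and put
$$\n=\{Y\in\spl(V):\ad Y\in\mathcal B\}.$$
This is a Lie algebra over $\zz_2$. It is stable under $\mathcal B$, because $\ad(\Ad(\gamma)Y)=\Ad(\gamma)\ad(Y)\Ad(\gamma)^{-1}$. We first show that $\n$ is large.

\emph{Step 1: the weight grading.} Write $V=V_{-1}\oplus V_0\oplus V_1$, where $V_{-1}=\qq_2c^*$, $V_0=\ker P(F)$ and $V_1=\qq_2c$. Comparing eigenvalues shows that $V_i\perp V_{i'}$ unless $i+i'=0$. In particular, $s:=\langle c,c^*\rangle$ is a nonzero element of $\zz_2$. The element $h=s^{-1}c\cdot c^*$ acts on $V_i$ as multiplication by $i$. Let $\Pi_j$, for $-2\leq j\leq2$, be the projectors onto the eigenspaces $\mathfrak s_j=\sum_{i+i'=j}V_i\cdot V_{i'}$ of $\ad h$. We have
\begin{equation}\label{eq projectors}
\Pi_{-2}(x\cdot y)=2s^{-2}\langle x,c\rangle\langle y,c\rangle(c^*)^2,\qquad\Pi_2(x^2)=s^{-2}\langle x,c^*\rangle^2c^2.
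\end{equation}

The characteristic polynomial $P_j$ of $q\Ad(F)$ on $\mathfrak s_j$ lies in $\zz[x]$, and its roots have absolute value $q^{1+j/2}$. So the resultant $R_j$ of $P_j$ and $\prod_{i\neq j}P_i$ is a nonzero integer, and B\'ezout's identity gives $R_j\Pi_j\in\zz[q\Ad(F)]$. One of these two polynomials has degree at most $4g-2$, and the other has degree at most $2g^2+g$. Hence $|R_j|\leq(2q^2)^{8g^3}\leq q^{3d^3}$. With $\rho=\max_jv_2(R_j)$, and using $\ad h=\sum_jj\Pi_j$, we obtain
$$2^\rho\leq q^{3d^3},\qquad 2^\rho\Pi_j\in\mathcal B,\qquad2^\rho h\in\n.$$

\emph{Step 2: two consequences of transitivity.} Put $e=2\cdot d!$ and $\Phi=F^e$, so that $\Phi\equiv1\pmod4$. Put $\kappa=v_2(q^e-1)=v_2(q^2-1)+v_2(d!)$, so that $2^\kappa\leq q^{d+1}$. We claim:
\begin{enumerate}
\item[(i)] for some $\gamma\in G$, the number $\langle\gamma c,c\rangle$ is odd and $v_2\langle\gamma c^*,c\rangle\leq\kappa$;
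\item[(ii)] $\g_n\neq0$ for all $n\geq\kappa$.
\end{enumerate}
In this step, congruences are modulo $2^{\kappa+1}$; thus $q^{2e}\not\equiv q^e$. Choose $\gamma_i\in G$ with $\gamma_1=1$ such that $c_i=\gamma_ic$ lifts $\bar c_i$, and put $c_i^*=\gamma_ic^*$.

Suppose that (i) fails. Then $\langle\gamma c^*,\gamma'c\rangle\equiv0$ whenever $\gamma,\gamma'\in G$ and $\gamma\bar c\neq\gamma'\bar c$. So the primitive vectors $c_i^*$ and $\Phi c_i^*$ are both orthogonal modulo $2^{\kappa+1}$ to all $c_j$ with $j\neq i$. For odd $d$ these $c_j$ form a basis, which is absurd. For even $d$ it follows that $c_i^*$ reduces to $\{\alpha_i,\infty\}$ and that $\Phi c_i^*\equiv u_ic_i^*$ for some units $u_i$, where $u_1=1$. Since $\langle c_i^*,c_j^*\rangle$ is odd for $i\neq j$, we get $u_iu_j\equiv q^e$. Thus $u_2\equiv u_3\equiv q^e$ and $q^{2e}\equiv q^e$, a contradiction.

For (ii), consider $\Phi^{-1}\gamma_2\Phi\gamma_2^{-1}\in S\cap\Gamma(4)$. If this element lay in $\Gamma(2^{\kappa+1})$, we would have $\Phi c_2\equiv q^ec_2$ as well as $\Phi c_1=q^ec_1$. As $\langle c_1,c_2\rangle$ is odd, this again gives $q^{2e}\equiv q^e$. So $\g_n\neq0$ for some $n$ with $2\leq n\leq\kappa$, and Lemma \ref{lemma M}(b) gives (ii).

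\emph{Step 3: $\n$ is large.} Take $\gamma$ as in (i) and apply $2^\rho\Pi_{-2}\Ad(\gamma)\in\mathcal B$ to $2^\rho h$. By \eqref{eq projectors} we get $2^{2\rho+\kappa+1}(c^*)^2\in\n$. Next take $\gamma$ attaining the minimum $\epsilon$ and apply $2^\rho\Pi_2\Ad(\gamma)$. This gives
$$2^bc^2\in\n,\qquad\text{where }b=3\rho+\kappa+2\epsilon+1.$$
Hence $\n$ contains every $2^bc_i^2$. Taking brackets as in \cite[Lemma 3.2]{Y}, it contains every $2^{2b}c_i\cdot c_j$. Therefore $\n\supseteq2^{2b}\spl(T)$.

\emph{Step 4: return to the group.} Put $k=8b+5$ and $M=M(k,k)$. This module is stable under $\mathcal B$, and so under $2^{2b}\ad(x^2)$ for all $x\in T$. By (ii) it contains some $X\notin2\spl(T)$. The symmetric form $\langle X\cdot,\cdot\rangle$ is nonzero modulo $2$, so there is a vector $x\in T$, necessarily primitive, with $4\nmid\langle Xx,x\rangle$. The last formula in \eqref{eq formulas} gives $2^{4b+2}x^2\in M$. A second application gives $2^{8b+3}y^2\in M$ for every $y\in T$ with $\langle x,y\rangle$ odd. Choose a basis $(y_i)$ of $T$ consisting of such vectors. Since $2y_i\cdot y_j=(y_i+2y_j)^2-y_i^2-4y_j^2$, we find that $M\supseteq2^{k-1}\spl(T)$. By Lemma \ref{lemma M}(c),
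$$\lev(G)\leq2^{2k-1}=2^{48\rho+16\kappa+25+32\epsilon}\leq q^{144d^3+16d+32}\,2^{32\epsilon}\leq q^{150d^3}2^{32\epsilon},$$
where we used $2^{25}<3^{16}$ and $d\geq3$.
\end{proof}

\section{Subgroups lifting an alternating group of even degree}\label{S4}

In this section $d=2g\geq8$. We view $\bar T$ as the group of even subsets of $\{0,1,\dots,d\}$, where $0$ stands for $\lambda$ and $i$ for $\alpha_i$. The elements $[ij]:=\{i,j\}^2$ form a basis of $\spl(\bar T)$, because
$$\{i,j\}\cdot\{i,k\}=[ij]+[ik]+[jk].$$
So the elements of $\spl(\bar T)$ are graphs on $\{0,\dots,d\}$. This description, and the device of squaring a lift of an involution, are taken from \cite{Y2}.

Call a graph \emph{even} if all its degrees and its number of edges are even. By bilinearity, $x\cdot y$ has even degrees, and its number of edges is $\langle x,y\rangle$ modulo $2$. It follows from \eqref{eq formulas} that $[Z,x\cdot y]$ is even for all $Z\in\spl(\bar T)$. If $x$ and $y$ are disjoint pairs, then $x\cdot y$ is the $4$-cycle joining them, and as an operator it has square zero.

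Let $\mathcal E$ be the space of even graphs with no edge at $0$. Its elements are sums of an even number of triangles on $\{1,\dots,d\}$. Two triangles sharing an edge add up to a $4$-cycle, so $\mathcal E$ is spanned by $4$-cycles. Finally, put $\bar w=\{1,\dots,d\}$. For a graph $Y$ we have $Y\bar w=\sum_{[0i]\in Y}\{0,i\}$, so $Y$ has no edge at $0$ exactly when $Y\bar w=0$.

\begin{prop}\label{prop alternating}
Let $G\subseteq\GSp(T)$ be a closed subgroup which reduces to $A_d$ or $S_d$.

a) We have $[ij]\in\g_3$ for $1\leq i<j\leq d$.

b) If $T/2^{\nu+1}T$ has no $G$-stable cyclic subgroup of order $2^{\nu+1}$, then $\lev(G)\leq2^{14\nu+27}$.
\end{prop}

Since $G/S$ is abelian, the reduction of $S$ contains $A_d$. We begin with a lemma.

\begin{lemma}\label{lemma E}
For such a group $G$, we have $\mathcal E\subseteq\g_n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $x,y\in T$ be orthogonal lifts of $\{1,2\}$ and $\{3,4\}$. A lift in $S$ of $\sigma=(12)(34)$ has the form $zt_xt_y$, with $z\in\Gamma(2)$ of some class $Z$. Its square has class
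$$X=[12]+[34]+Z+\sigma Z\in\g_1.$$
The graph $X$ is $\sigma$-invariant, contains $[12]$, and has no edge within $\{5,6,7\}$. Two of these three vertices, say $5$ and $6$, are either both adjacent or both nonadjacent to $1$. Then $X$ has an odd number of edges between $\{1,5\}$ and $\{2,6\}$.

Apply the operator $(1+(135))(1+(246))$. It kills all edges outside the complete bipartite graph on $\{1,3,5\}$ and $\{2,4,6\}$, and its image consists of subgraphs of this bipartite graph with even degrees. On such bipartite subgraphs its kernel is spanned by the six stars with three edges. Each star has an even number of edges between $\{1,5\}$ and $\{2,6\}$. So the image of $X$ is nonzero, and is therefore a $4$-cycle or a $6$-cycle.

As $A_d$ is $6$-transitive, $\g_1$ contains all $4$-cycles or all $6$-cycles on $\{1,\dots,d\}$. The $6$-cycles $123456$ and $132456$ add up to a $4$-cycle, so in both cases it contains all $4$-cycles. Now use Lemma \ref{lemma M}(b).
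\end{proof}

\begin{proof}[Proof of Proposition \ref{prop alternating}]
Since $\Gamma(2)$ is pro-$2$, the permutations $(123)$ and $(456)$ lift to commuting elements $\tau,\tau'\in S$ of order $3$. They give an orthogonal decomposition $T=A\oplus B\oplus T'$. Here $A=(\tau-1)T$ and $B=(\tau'-1)T$ reduce to the even subsets of $\{1,2,3\}$ and $\{4,5,6\}$, and $T'$ is fixed by both elements. Lift $\bar w$ to $w\in T'$, and choose $b,b'\in B$ with $\langle b,b'\rangle=1$. For $a\in A$, the operators $a\cdot b$ and $a\cdot b'$ have square zero, every product of three of them vanishes, and
\begin{equation}\label{eq bracket}
[a\cdot b,a\cdot b']=-2a^2.
\end{equation}

a) Let $a_1,a_2$ be a basis of $A$ and put $a_3=a_1+a_2$. By Lemma \ref{lemma E} there are $u_i,u_i'\in S\cap\Gamma(2)$ whose classes are the reductions of $a_i\cdot b$ and $a_i\cdot b'$. We choose them with $u_3=u_1u_2$ and $u_3'=u_1'u_2'$. Write
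$$u_i=(1+2a_i\cdot b)z_i,\qquad u_i'=(1+2a_i\cdot b')z_i',$$
where $z_i,z_i'\in\Gamma(4)$ have classes $Z_i,Z_i'$. Then $u_iw\equiv w+4Z_i\bar w\pmod8$, so $\sum_iZ_i\bar w=0$. Likewise $\sum_iZ_i'\bar w=0$. Three elements of $\ff_2$ with sum zero cannot all equal $1$, so we can fix $i$ with
\begin{equation}\label{eq choice}
\langle Z_i'\bar w,\bar b\rangle+\langle Z_i\bar w,\bar b'\rangle=0.
\end{equation}

By \eqref{eq bracket}, the commutator of $1+2a_i\cdot b$ and $1+2a_i\cdot b'$ is $1-8a_i^2$. So all commutators among these two elements, $z_i$ and $z_i'$ lie in $\Gamma(8)$, whose image in $\Gamma(2)/\Gamma(16)$ is central. The commutator of $u_i$ and $u_i'$ may therefore be expanded bilinearly modulo $16$. This gives
$$\bar a_i^2+Y\in\g_3,\qquad\text{where }Y=[\bar a_i\cdot\bar b,Z_i']+[Z_i,\bar a_i\cdot\bar b'].$$
The graph $Y$ is even, and \eqref{eq choice} gives $Y\bar w\in\bar B$. Now sum the conjugates of $\bar a_i^2+Y$ under $1,\tau',\tau'^2$. The result is $\bar a_i^2+Y'$, where $Y'$ is even and $Y'\bar w=(1+\tau'+\tau'^2)(Y\bar w)=0$. Hence $Y'\in\mathcal E\subseteq\g_3$. So $\g_3$ contains the edge $\bar a_i^2$ and all its $A_d$-conjugates.

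b) Put $k=2\nu+4$. The idempotent $\frac19(2-\tau-\tau^2)(2-\tau'-\tau'^2)$ of the group ring, acting by conjugation, projects $\spl(T)$ onto $A\cdot B$. The reduction of $A\cdot B$ lies in $\mathcal E$. By Lemma \ref{lemma E} and Nakayama's lemma, $A\cdot B\subseteq M(n,k)$ for all $n\geq k$.

Let $\Xi$ be the set of $G$-translates of primitive vectors of $A$. The reductions of its elements are exactly the pairs in $\{1,\dots,d\}$. By \eqref{eq bracket} and Lemma \ref{lemma M}(a), we have $2x^2\in M(n,k)$ for $x\in\Xi$ and $n\geq2k$. Hence $4x\cdot y\in M(n,k)$ for $n\geq4k$ whenever $x,y\in\Xi$ have odd pairing. Given any $x,z\in\Xi$, choose $y\in\Xi$ having odd pairing with both. Then
$$[2z^2,4x\cdot y]=8\langle x,z\rangle\,z\cdot y+8\langle y,z\rangle\,x\cdot z$$
shows that $8x\cdot z\in M(6k,k)$.

The span $U$ of $\Xi$ is $G$-stable and reduces to a hyperplane, so $T/U$ is a cyclic $\zz_2$-module. If $2^\nu T\not\subseteq U$, the annihilator of $U$ in $T/2^{\nu+1}T$ would be $G$-stable and cyclic of order $2^{\nu+1}$. Hence $2^\nu T\subseteq U$, and $M(6k,k)\supseteq2^{2\nu+3}\spl(T)$. Lemma \ref{lemma M}(c) gives $\lev(G)\leq2^{7k-1}=2^{14\nu+27}$.
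\end{proof}

\section{Proof of the main theorems}\label{S5}

In this section, $C$ denotes effectively computable constants depending only on $K$ and $d$, not always the same. When $(*)$ holds, we take $F$ and $c$ from Proposition \ref{prop local}, and we define $c^*$ and $\epsilon$ as in Proposition \ref{prop Frobenius} with $G=G_2$.

\begin{prop}\label{prop global}
Let $W\subseteq J[2^k]=T/2^kT$ be a Galois-stable free $\zz/2^k\zz$-submodule of rank $r$. Let $\q\nmid2$ be a prime of good reduction.

a) If $(*)$ holds, $c^*\in W$ and $\langle W,c^*\rangle\equiv0\pmod{2^k}$, then $2^k\leq(\N\p\,\N\q)^C$.

b) If $r$ is odd and $K$ has a real embedding, then $2^k\leq\N\q^C$.
\end{prop}

\begin{proof}
Put $E=\#\mathrm{GL}_{2g}(\zz/12\zz)$, an even number. Over $K(J[12])$, a Galois extension of degree dividing $E$, the variety $J$ is everywhere semistable \cite[4.7]{G}. By Lemma \ref{lemma inertia} there is an integer $k'=\lfloor k/C\rfloor$ for which the character $\varphi=(\det W)^E\bmod2^{k'}$ is unramified at all places not above $2$, including the real ones. On inertia at $v\mid2$ it equals $\chi^{Ea_v}$ for an integer $a_v$ with $0\leq a_v\leq r$.

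Fix embeddings of $\bar\qq$ into $\bar\qq_2$ and $\mathbb C$. View $\varphi$ as a character on ideals by means of arithmetic Frobenius elements. For $x\in\OK$ prime to $2$, Artin reciprocity gives
$$\varphi((x))\equiv\theta(x)\pmod{2^{k'}},\qquad\theta(x):=\prod_{v\mid2}\N_{K_v/\qq_2}(x)^{Ea_v}=\prod_{\iota:K\to\bar\qq}\iota(x)^{Ea_\iota},$$
where $a_\iota=a_v$ if $\iota$ induces $v$.

Let $h_K$ be the class number. Choose a generator $\pi_\q$ of $\q^{h_K}$. After multiplication by a unit, all its conjugates have absolute value at most $\N\q^C$. Let $Q_\q\in\zz[x]$ be the characteristic polynomial of $\mathrm{Frob}_\q^{Eh_K}$ on $\wedge^rT$. Its roots have absolute value $|\N\pi_\q|^{Er/2}$, and Lemma \ref{lemma root} gives $Q_\q(\theta(\pi_\q))\equiv0\pmod{2^{k'}}$.

In case (a), choose $\pi_\p$ in the same way. On $T_0=(c^*)^\perp/\zz_2c^*$, the characteristic polynomial of $F$ is $P$. The module $W/\langle c^*\rangle$ is a free submodule of $T_0/2^kT_0$ of rank $r-1$, and $F^E$ fixes $c^*$. Let $Q_\p\in\zz[x]$ be the characteristic polynomial of $F^{Eh_K}$ on $\wedge^{r-1}T_0$. Its roots have absolute value $|\N\pi_\p|^{E(r-1)/2}$, and $Q_\p(\theta(\pi_\p))\equiv0\pmod{2^{k'}}$.

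Let $u$ run through a fixed finite generating set of $\OK^\times$, and consider the numbers
$$\theta(u)-1,\qquad Q_\q(\theta(\pi_\q)),\qquad\text{and, in case (a),}\quad Q_\p(\theta(\pi_\p)).$$
They are algebraic integers in the Galois closure of $K$, and they lie in $2^{k'}\zz_2$. So their norms to $\qq$ are divisible by $2^{k'}$. These norms have absolute value at most $(\N\p\,\N\q)^C$ in case (a), and at most $\N\q^C$ in case (b). It therefore suffices to show that one of the numbers is nonzero.

Suppose that they all vanish. Then $\theta$ is trivial on $\OK^\times$. By Dirichlet's unit theorem there is a real number $\mu$ with $|\theta(x)|=|\N x|^\mu$ for all $x$, and $\mu=Ea_\iota$ for each real embedding $\iota$. The vanishing at $\q$ gives $\mu=Er/2$. In case (b), this contradicts $\mu\in E\zz$. In case (a), the vanishing at $\p$ gives $\mu=E(r-1)/2$, which is again a contradiction.
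\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main1}]
Let $U\subseteq T$ be the $\zz_2$-span of $G_2c^*$. By \eqref{eq Y}, it has finite index in $T$ and $\epsilon$ is finite. By the definition of $\epsilon$, we have $\langle U,U\rangle\subseteq2^\epsilon\zz_2$.

a) By Proposition \ref{prop Frobenius}, it is enough to prove that $2^k\leq(\N\p\,\N\q)^C$ for $k=\lfloor\epsilon/2g\rfloor$. We may assume $k\geq1$. Choose a basis $(e_i)$ of $T$ such that $U=\bigoplus_i2^{n_i}\zz_2e_i$ with $0=n_1\leq\dots\leq n_{2g}$. Some $\langle e_1,e_j\rangle$ is odd, so $n_{2g}\geq\epsilon\geq2gk$. Hence there is a least $r$ with $n_{r+1}-n_r\geq k$, and it satisfies $n_r\leq(2g-2)k\leq\epsilon-k$.

Let $W$ be the image of $T\cap2^{-n_r}U$ in $T/2^kT$. It is Galois-stable, is free on $e_1,\dots,e_r$, and contains $c^*$. It is orthogonal to $c^*$ because $\epsilon-n_r\geq k$. Proposition \ref{prop global}(a) now applies.

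b) If $\epsilon\geq1$, the image of $U$ in $J[2]$ is a nonzero totally isotropic submodule. So $\epsilon=0$, and Proposition \ref{prop Frobenius} gives the bound.

Suppose that $d$ is prime and $-1$ is a power of $2$ modulo $d$. Then $\Gal(f)$ contains a $d$-cycle, whose eigenvalues on $J[2]\otimes\bar\ff_2$ are the nontrivial $d$th roots of unity, each occurring once. The set of its eigenvalues on a submodule of $J[2]$ is closed under squaring, hence under inversion. Eigenlines with inverse eigenvalues pair nontrivially, so no nonzero submodule is totally isotropic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main2}]
a) Put $n=\max\{3,v_2(m)+1\}$. By Proposition \ref{prop local}(a), we have $t_c^{2^n}\in G_2$. Its conjugates show that $\g_n$ contains all edges $[0i]$. It contains the remaining edges by Proposition \ref{prop alternating}(a). Now apply Lemma \ref{lemma M}(c) with $k=1$.

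b) By Proposition \ref{prop global}(b) with $r=1$, the largest order $2^\nu$ of a Galois-stable cyclic subgroup of $J[2^\infty]$ is at most $\N\q^C$. Apply Proposition \ref{prop alternating}(b).
\end{proof}

\section{Realizing the extremal levels}\label{S6}

We now show that when $K$ is allowed to vary, an open subgroup of $\Sp(T)$ occurs as soon as it is transitive on the roots and contains the image of inertia.

\begin{prop}\label{prop realize}
Let $d\geq4$ and $m\geq1$. There are a monic irreducible $f\in\zz[x]$ of degree $d$ and a prime $p$, satisfying $(*)$ for $\lambda=0$ with this $m$, which have the following property. Let $S\subseteq\Sp(T)$ be any open subgroup which contains $t_c^{2m}$ and reduces to a transitive subgroup $H\subseteq S_d$. Then over some number field $K$ we have $\Gal(f)=H$ and $G_2\cap\Sp(T)=S$, and $(*)$ holds with the same $m$ at a prime above $p$.
\end{prop}

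\begin{proof}
Put $f_0=\prod_{i=2}^{d-1}(x-i)$ and take distinct primes $p,p',p''>d$. Choose $f$ congruent to
$$(x-p^m)(x-1)f_0\bmod p^{m+1},\qquad(x-p')(x-1)f_0\bmod p'^2,\qquad((x-1)^2-p'')f_0\bmod p''^2.$$
By imposing factorization types at other primes, we also arrange that $\Gal(f)=S_d$. Let $G$ be the $2$-adic image over $\qq$.

We apply \cite[Proposition 2.6]{Y} at $p'$, and over a ramified quadratic extension at $p''$. In each case exactly two branch points coalesce, and they differ by a uniformizer. After conjugating, we find that each pair in $\{\alpha_1,\dots,\alpha_d,\lambda\}$ has a lift $x\in T$ with $t_x^2\in G$. The classes $\bar x^2$ span $\spl(\bar T)$, so $G\supseteq\Gamma(2)$. Inertia at $p''$ also gives an element of $G\cap\Sp(T)$ which reduces to a transposition. Hence $G\cap\Sp(T)$ maps onto $S_d$. Since $\chi(G)=\zz_2^\times$, the group $G$ is the full inverse image of $S_d$ in $\GSp(T)$.

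Let $K$ be the fixed field of the open subgroup $(1+4\zz_2)S$ of $G$. This subgroup reduces to $H$ and meets $\Sp(T)$ in $S$. It contains the image of the chosen inertia group at $p$. So the corresponding prime $\p$ of $K$ is unramified over $p$, and $v_\p(f(0))=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Put $n=v_2(m)+1$. By Proposition \ref{prop realize}, it suffices to find suitable open subgroups $S$ containing $t_c^{2^n}$.

a) Let $\xi=e^{\pi i/d}$. The automorphism $(x,y)\mapsto(\xi^2x,\xi y)$ of the curve $y^2=x(x^d-1)$ permutes the roots of $x^d-1$ cyclically, and its $d$th power is the hyperelliptic involution. Since $\Sp(T)\to\Sp(\bar T)$ is surjective, the Tate module of this curve can be identified symplectically with $T$, compatibly with the numbering of the branch points. This yields $\zeta\in\Sp(T)$ which reduces to a $d$-cycle and satisfies $\zeta^d=-1$.

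Let $S_0$ be generated by $\Gamma(2^{2n})$ and the $d$ elements $t_{\zeta^ic}^{2^n}$. It is normalized by $\zeta$. Put $S=\langle\zeta\rangle S_0$. Then $S\cap\Gamma(2)=\pm S_0$, and its quotient by $\Gamma(2^{2n})$ is an abelian group with $d+1$ generators. On the other hand, $\Gamma(2^{2n-1})/\Gamma(2^{2n})$ needs $2g^2+g>d+1$ generators. So $S\not\supseteq\Gamma(2^{2n-1})$, and $\lev(S)=2^{2n}$.

b) Let $w\in T$ lift the $H$-invariant class $\{\lambda,\infty\}$, and put
$$S=\{\gamma\in\Sp(T):\bar\gamma\in H,\ \gamma w\equiv w\ (\mathrm{mod}\ 2^n)\}.$$
Since $\spl(T)w=T$, successive approximation shows that $\Gamma(2)$ is transitive on the lifts of $\bar w$. Hence $S$ maps onto $H$. It contains $\Gamma(2^n)$. It does not contain $t_c^{2^{n-1}}$, because $\langle w,c\rangle$ is odd. Thus $\lev(S)=2^n$.
\end{proof}

\end{document}
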